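\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\opt}{\textsc{Opt}}
\newcommand{\alg}{\textsc{Alg}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A Short Proof of the Approximation Guarantee\\ for Discounted Graph Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In discounted graph search, a searcher visits all vertices of a graph and pays only a fraction $\alpha\in[0,1]$ of the cost of an edge that it has used before. Griesbach, Hommelsheim, and Klimm approximate the sum of the arrival times within a factor that ranges from $2\e$ at $\alpha=0$ to about $3.59$ at $\alpha=1$. We give a short, self-contained proof of their theorem, with a deterministic polynomial-time algorithm and exactly the same factor for every $\alpha$. Trees are found by repeatedly subtracting one number from all edge costs and vertex penalties. Their concatenation is analyzed by computing the area of a polygon in two ways and applying the Cauchy--Schwarz inequality. The proof needs no linear program, no primal--dual analysis, no search for Lagrange multipliers, and no phantom trees. A separate short argument recovers the same authors' guarantee for $p$-norms.
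\end{abstract}

\section{Introduction}

Pathwise search and expanding search both ask how to explore a network so that the average vertex is found early. They differ in the price of going back. A pathwise searcher pays for an edge whenever it is crossed, and an expanding searcher pays only once. Griesbach, Hommelsheim, and Klimm~\cite{GHK} recently joined the two models in the \emph{discounted graph search problem}.

An instance consists of an undirected graph with edge costs $c_e$, a start vertex $s$, and a discount factor $\alpha\in[0,1]$. Crossing an edge $e$ takes time $c_e$ on the first occasion and $\alpha c_e$ afterwards. The time at which a vertex is first reached is its \emph{$\alpha$-latency}. One seeks a walk from $s$ through all vertices whose vector of $\alpha$-latencies has the smallest $p$-norm. For $p=1$, the choices $\alpha=1$ and $\alpha=0$ give pathwise and expanding search.

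\subsection{Our Results}

Let $W$ be the Lambert function, that is, the inverse of $w\mapsto w\e^w$ on $[0,\infty)$, and set
\[
\varrho_1(\alpha)=
\begin{cases}
2\e & \text{if }\alpha=0,\\[1mm]
\dfrac{2\alpha}{(1+\alpha)W(\alpha/\e)} & \text{if }0<\alpha\le 1.
\end{cases}
\]
Our purpose is a simpler proof of the main theorem of~\cite{GHK}, which is Theorem~2 there.

\begin{restatable}{theorem}{main}\label{thm:main}
Let $p=1$ and $\alpha\in[0,1]$. Discounted graph search can be approximated within the factor $\varrho_1(\alpha)$ in deterministic polynomial time.
\end{restatable}

The original proof aims at a suitable tree of every size $k$. It runs a primal--dual algorithm from~\cite{CGRT} for every possible end vertex, and it accounts for $\alpha$ by comparing two linear programs. A parametric search then looks for a vertex penalty that yields size $k$. Sizes that the search misses are filled with interpolated \emph{phantom trees}, which a final argument removes again.

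We never ask for a tree of a prescribed size. The proof has three ingredients.
\begin{enumerate}
\item The cost of a walk is affine in $\alpha$. This gives a lower bound on the optimum in terms of undiscounted walks (Proposition~\ref{prop:lower}).
\item Suppose that a tree pays a penalty for each vertex that it misses. Subtracting one number from all costs and penalties changes the total for all trees by the same amount. This leads to a tree that is as cheap as every walk (Lemma~\ref{lem:cheap}). We compute such trees on a fixed grid of penalties.
\item We select trees whose \emph{penalties}, rather than costs, grow geometrically. A penalty always selects an actual tree, so nothing has to be interpolated. The Cauchy--Schwarz inequality bounds the resulting latency (Lemma~\ref{lem:geometric}).
\end{enumerate}
Only textbook facts about shortest paths, spanning trees, and Euler tours are used without proof.

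The results for general $p$ in \cite[Theorems~3 and~4]{GHK} are independent of Theorem~\ref{thm:main}. They give a randomized algorithm and a deterministic pseudo-polynomial algorithm with the factor
\[
\varrho_p(\alpha)=\min_{\gamma>1}\ \frac{2(1+\alpha)\gamma}{\gamma-1}
\left(\frac{\gamma^p-1}{p\ln\gamma}\right)^{1/p}.
\]
As a supplement, we show that their random choice can be replaced by a short list of candidates. This part, like its counterpart in~\cite{GHK}, uses Garg's $k$-MST algorithm~\cite{Garg}.

\begin{restatable}{theorem}{pnorm}\label{thm:p}
For fixed $p\ge1$, discounted graph search can be approximated deterministically within the factor $\varrho_p(\alpha)$, using polynomially many operations on real numbers (arithmetic, comparisons, and $p$-th powers).
\end{restatable}

\subsection{Related Work}

Pathwise search is also called the minimum latency problem. Blum et al.~\cite{Blum} obtained the first constant factor by concatenating prize-collecting tours for geometrically growing budgets. Goemans and Kleinberg~\cite{GK} refined the concatenation. We take from their work the auxiliary shortest-path problem, the choice between the two directions of a tour, and the use of a randomly shifted geometric sequence. Archer, Levin, and Williamson~\cite{ALW} showed that the shortest path needs only the corners of the lower convex envelope of the tree costs. Chaudhuri et al.~\cite{CGRT} reached the factor $3.59$ by comparing trees with walks, as we also do. For expanding search, the factor $2\e$ is due to Griesbach et al.~\cite{GHKS}, whose proof relies on Garg's algorithm.

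The statement of Lemma~\ref{lem:cheap} is known. Extending~\cite{CGRT}, Post and Swamy~\cite[Theorem~3.2]{PS} derived it from a linear program and an arborescence packing theorem. The closest proof is the combinatorial one of Dezfuli, Friggstad, Post, and Swamy~\cite{DFPS}, and the scheme of subtracting, contracting, and shortcutting is theirs. They prove a more general result for digraphs, subtract a separate amount at each vertex, and contract directed cycles. Our undirected variant subtracts one amount everywhere and contracts only edges.

For $\alpha=1$, the area bound that follows from Lemma~\ref{lem:geometric} appears in~\cite[Corollary~2.2]{PS}. It is deduced there from the bound of~\cite{GK}, the corner theorem of~\cite{ALW}, and a limit of discretizations. The trees to which it is applied in~\cite{PS} are convex combinations found by a binary search for each size. Our direct proof by geometric penalties replaces these steps, covers all $\alpha$, and is new as far as we know.

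\section{Preliminaries}\label{sec:prelim}

The graph $G=(V,E)$ is connected, has $n\ge1$ vertices besides $s$, and has integer costs $c_e\ge0$. We write $c(F)$ for the total cost of an edge set $F$. As in~\cite{GHK}, all edges at $s$ have positive cost. This is no restriction, since the vertices at distance zero from $s$ can be visited first and merged into $s$. For running times, $\alpha$ is a rational part of the input.

A \emph{path} is a walk that starts in $s$. It may be empty and may repeat vertices and edges. It is a \emph{tour} if it ends in $s$, and a \emph{$k$-path} if it visits at least $k$ vertices other than $s$. The time needed to follow a path $\pi$ under the discount factor $\alpha$ is its \emph{$\alpha$-cost} $c_\alpha(\pi)$. In particular, $c_1(\pi)$ is its undiscounted cost. If $\pi$ visits all vertices, $C_\alpha(\pi)$ denotes the sum of their $\alpha$-latencies, and $\opt$ is the minimum of $C_\alpha$.

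A \emph{tree} is a subtree of $G$ that contains $s$. The \emph{trivial tree} consists of $s$ alone. We denote by $x(T)$ the number of vertices that a tree $T$ misses.

Let $L_k$ be the least undiscounted cost of a $k$-path. These numbers give our lower bound on the optimum; the short proof is in Appendix~\ref{app:lower}.

\begin{restatable}{proposition}{lowerbound}\label{prop:lower}
We have $\sum_{k=1}^n L_k\le \frac{2}{1+\alpha}\,\opt$.
\end{restatable}

\section{An Algorithm for the $1$-Norm of $\alpha$-Latencies}\label{sec:one}

This section is devoted to the main theorem.

\main*

Section~\ref{sec:trees} constructs the trees, and Section~\ref{sec:algorithm} combines them into a tour. In Section~\ref{sec:analysis}, we plot the cost of each tree against the number of vertices it misses. We compare both the numbers $L_k$ and the latency of the tour with the area below the convex hull of these points.

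\subsection{Finding Cheap Trees}\label{sec:trees}

Suppose that each vertex other than $s$ carries a penalty. The \emph{value} of a tree or path is its undiscounted cost plus the penalties of the vertices it misses. Call a tree \emph{cheap} if no path has smaller value.

\begin{lemma}\label{lem:cheap}
In a connected graph with non-negative rational costs and penalties, a cheap tree can be found in polynomial time.
\end{lemma}

\begin{proof}
We repeat the following steps.
\begin{enumerate}
\item[(a)] Contract all edges of cost zero, adding up the penalties of merged vertices. The vertex that contains $s$ is again called $s$ and has no penalty.
\item[(b)] Pass to the complete graph on $s$ and the vertices of positive penalty, with shortest-path distances as costs. If only $s$ remains, stop.
\item[(c)] Let $\theta$ be the minimum of all edge costs and all penalties. Subtract $\theta$ from each of them.
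\end{enumerate}
Step~(c) creates a zero cost or a zero penalty, so the next steps (a) and (b) remove a vertex. Hence we stop after at most $n+1$ rounds. The trivial tree is cheap in the final instance. We undo the steps one at a time and show that a cheap tree of the new instance yields a cheap tree of the old one.

In (a) and (b), every old path gives a new path of no larger value: take its image in (a), and list the retained vertices in the order of their first visits in (b). Conversely, every new tree gives an old tree of no larger value. In (a), expand each of its merged vertices into a tree of cost zero. In (b), replace each of its edges by a shortest connection and take a spanning tree of the union. Thus a cheap tree yields a cheap tree.

In (c), let $m$ be the current number of vertices other than $s$. A tree with $k$ edges misses $m-k$ vertices, so the value of \emph{every} tree drops by exactly $m\theta$. The costs before (c) satisfy the triangle inequality. Hence some old path $\pi$ of minimum value repeats no vertex and is itself a tree. A cheap tree of the new instance has new value at most that of $\pi$. Adding $m\theta$ to both values shows that it is cheap in the old instance.

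Finally, after an initial scaling, all numbers remain non-negative integers. The total penalty never grows. After the first step (b), any two vertices are adjacent, so the largest edge cost never grows either. The running time is therefore polynomial.
\end{proof}

Let $T_\lambda$ be the tree obtained in $G$ when all penalties equal $\lambda$. A $k$-path misses at most $n-k$ vertices, and so
\begin{equation}\label{eq:cheap}
c(T_\lambda)+\lambda\,x(T_\lambda)\le L_k+\lambda(n-k)
\qquad\text{for }k=1,\dots,n.
\end{equation}

\subsection{The Concatenating Algorithm}\label{sec:algorithm}

Set $\eps=1/(2n)$. The algorithm has three steps.
\begin{enumerate}
\item Compute $T_\lambda$ for all \emph{grid points} $\lambda=(1+\eps)^i/n$ with $i=0,1,2,\dots$ and $\lambda\le c(E)$. Let $\mathcal T$ consist of these trees, the trivial tree, and an arbitrary spanning tree.
\item Call a sequence $P=(S_0,\dots,S_l)$ of trees in $\mathcal T$ a \emph{schedule} if $n=x(S_0)>\dots>x(S_l)=0$. Find a schedule that minimizes
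\[
\ell(P)=\sum_{j=1}^l\bigl(x(S_{j-1})+\alpha\,x(S_j)\bigr)\,c(S_j).
\]
This is a shortest-path problem in an acyclic digraph with vertex set $\mathcal T$.
\item For $j=1,\dots,l$, double the edges of $S_j$ and follow an Euler tour from $s$. Of its two directions, use one that minimizes the sum of the undiscounted arrival times at previously unvisited vertices. Return the concatenation $\pi_{\alg}$ of these tours.
\end{enumerate}

The definition of $\ell$ is justified by the following standard estimate, which is proved in Appendix~\ref{app:latency}.

\begin{restatable}{lemma}{latency}\label{lem:latency}
If $P$ is the schedule chosen in Step~2, then $C_\alpha(\pi_{\alg})\le\ell(P)$.
\end{restatable}

\subsection{An Analysis without Phantom Trees}\label{sec:analysis}

Let $f\colon[0,n]\to\mathbb R$ describe the lower boundary of the convex hull of the points $(x(T),c(T))$ with $T\in\mathcal T$. List its corners as $(x_0,y_0),\dots,(x_r,y_r)$, where $n=x_0>\dots>x_r=0$. Each corner belongs to a tree in $\mathcal T$. We have $y_0=0$, and $y_1\ge1$ because a non-trivial tree contains an edge at $s$. The $i$-th segment of $f$ has slope $-\sigma_i$, where
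\[
\sigma_i=\frac{y_i-y_{i-1}}{x_{i-1}-x_i}.
\]
Convexity and integrality give
\begin{equation}\label{eq:slopes}
1/n\le\sigma_1<\dots<\sigma_r\le c(E).
\end{equation}
In particular, $f$ is decreasing. Let $A=\int_0^n f(x)\dd x$ be the area below $f$.

We first bound this area. The grid loses a factor of $1+\eps$, but passing from a sum to an integral wins it back.

\begin{lemma}\label{lem:area}
We have $A\le\sum_{k=1}^n L_k$.
\end{lemma}

\begin{proof}
Fix $k\in\{1,\dots,n\}$, and let $-\sigma$ be the slope of a segment of $f$ above $n-k$. By~\eqref{eq:slopes}, some grid point $\lambda$ satisfies $\lambda\le\sigma\le(1+\eps)\lambda$. The point of $T_\lambda$ lies on or above the line through this segment. Together with~\eqref{eq:cheap}, this gives
\[
f(n-k)+\sigma(n-k)
\le c(T_\lambda)+\sigma\,x(T_\lambda)
\le\frac{\sigma}{\lambda}\bigl(c(T_\lambda)+\lambda\,x(T_\lambda)\bigr)
\le(1+\eps)L_k+\sigma(n-k).
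\]
Thus $f(n-k)\le(1+\eps)L_k$. The function $f$ is linear between consecutive integers, vanishes at $n$, and is largest at $0$. Hence
\[
A=\sum_{k=1}^n f(n-k)-\frac{f(0)}2
\le\Bigl(1-\frac1{2n}\Bigr)\sum_{k=1}^n f(n-k)
\le(1-\eps^2)\sum_{k=1}^n L_k.\qedhere
\]
\end{proof}

It remains to find a schedule that is short compared with $A$. The random choice below occurs only in the analysis.

\begin{lemma}\label{lem:geometric}
For every $\gamma>1$, some schedule $P$ satisfies $\ell(P)\le\frac{\gamma+\alpha}{\ln\gamma}\,A$.
\end{lemma}

\begin{proof}
Put $\sigma_0=0$ and $\sigma_{r+1}=\infty$. For $\lambda>0$, define
\[
\bigl(X(\lambda),Y(\lambda)\bigr)=(x_i,y_i)
\qquad\text{if }\sigma_i\le\lambda<\sigma_{i+1}.
\]
This is a corner of least value under the penalty $\lambda$. Summing by parts and using $x_r=y_0=0$, we get
\begin{align*}
\int_0^\infty X(\lambda)^2\dd\lambda
&=\sum_{i=1}^r\sigma_i\,(x_{i-1}^2-x_i^2)
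=\sum_{i=1}^r(y_i-y_{i-1})(x_{i-1}+x_i)=2A,\\
\int_0^\infty\frac{Y(\lambda)^2}{\lambda^2}\dd\lambda
&=\sum_{i=1}^r\frac{y_i^2-y_{i-1}^2}{\sigma_i}
=\sum_{i=1}^r(x_{i-1}-x_i)(y_{i-1}+y_i)=2A.
\end{align*}
The last equalities come from cutting the region below $f$ into trapezoids, horizontally in the first line and vertically in the second. For every $t>0$, the Cauchy--Schwarz inequality now yields
\begin{equation}\label{eq:cs}
\int_0^\infty X(\lambda/t^2)\,\frac{Y(\lambda)}{\lambda}\dd\lambda
\le\sqrt{2At^2}\,\sqrt{2A}=2At.
\end{equation}

Draw $U$ uniformly from $[0,1)$ and set $\lambda_j=\gamma^{2(j+U)}$ for $j\in\mathbb Z$. As $j$ increases, the corner $(X(\lambda_j),Y(\lambda_j))$ moves monotonically from $(x_0,y_0)$ to $(x_r,y_r)$. The trees of the distinct corners that occur form a schedule $P$. Moreover,
\[
\ell(P)\le\sum_{j\in\mathbb Z}\bigl(X(\lambda_{j-1})+\alpha X(\lambda_j)\bigr)Y(\lambda_j),
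\]
because all terms are non-negative, and those at which the corner changes add up to $\ell(P)$. Since $j+U$ is uniform on $[j,j+1)$, taking expectations turns the sum into an integral over $u=j+U\in\mathbb R$. We substitute $\lambda=\gamma^{2u}$ and apply~\eqref{eq:cs} with $t=\gamma$ and $t=1$ to obtain
\[
\mathbb E[\ell(P)]
\le\frac1{2\ln\gamma}\int_0^\infty
\bigl(X(\lambda/\gamma^2)+\alpha X(\lambda)\bigr)\frac{Y(\lambda)}{\lambda}\dd\lambda
\le\frac{\gamma+\alpha}{\ln\gamma}\,A.
\]
Some outcome of $U$ therefore gives the required schedule.
\end{proof}

The theorem follows by choosing $\gamma$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $w=W(\alpha/\e)$ and $\gamma=\e^{1+w}$. Then $\alpha=w\gamma$ and $\ln\gamma=1+w$, so $(\gamma+\alpha)/\ln\gamma=\gamma$. The algorithm uses a shortest schedule. Lemmas~\ref{lem:latency}, \ref{lem:geometric}, and~\ref{lem:area} and Proposition~\ref{prop:lower} thus give
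\[
C_\alpha(\pi_{\alg})\le\gamma A\le\gamma\sum_{k=1}^nL_k\le\frac{2\gamma}{1+\alpha}\,\opt.
\]
We have $\gamma=\e$ for $\alpha=0$ and $\gamma=\alpha/W(\alpha/\e)$ otherwise, so the last factor equals $\varrho_1(\alpha)$.

There are $O(n\log(2n\,c(E)))$ grid points, each a rational number of polynomial encoding length. By Lemma~\ref{lem:cheap}, Step~1 takes polynomial time. Steps~2 and~3 need one shortest-path computation and at most $n$ Euler tours. The algorithm never evaluates $\gamma$ or $W$.
\end{proof}

\section{An Algorithm for the $p$-Norm of $\alpha$-Latencies}

For general $p$, we keep the geometric rounding of tree costs from~\cite[Section~4.1]{GHK}. In place of the time-expanded graph used there for derandomization, we try $n$ offsets.

\pnorm*

We use the following theorem of Garg~\cite{Garg}. For every $k$, one can find in polynomial time a tree with at least $k$ vertices besides $s$ whose cost is at most twice the minimum cost of such a tree. Call the resulting tree $R_k$.

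\begin{proof}[Proof of Theorem~\ref{thm:p}]
Let $\gamma$ attain the minimum in $\varrho_p(\alpha)$; this constant depends only on $p$. Let $C_k^*$ be the time at which an optimal solution reaches its $k$-th vertex other than $s$. The edges used by then contain a tree on $s$ and these $k$ vertices, so $c(R_k)\le2C_k^*$.

For $b>0$, let $\tau_k(b)$ be the least number $b\gamma^j$ with $j\in\mathbb Z$ that is at least $c(R_k)$. Go through the distinct values among $\tau_1(b),\dots,\tau_n(b)$ in increasing order. For each value, take the largest index $k$ that attains it and follow an Euler tour of the doubled tree $R_k$. By summing a geometric series, for every $k$ the $k$-th vertex is reached by time $(1+\alpha)\frac{\gamma}{\gamma-1}\tau_k(b)$. It therefore suffices to find $b$ with
\begin{equation}\label{eq:offset}
\sum_{k=1}^n\tau_k(b)^p\le\frac{\gamma^p-1}{p\ln\gamma}\sum_{k=1}^n c(R_k)^p.
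\end{equation}
If $b=\gamma^U$ with $U$ uniform on $[0,1)$, then $\log_\gamma(\tau_k(b)/c(R_k))$ is uniform on $[0,1)$ as well. The right side of~\eqref{eq:offset} is then the expectation of the left side, so some $b$ satisfies~\eqref{eq:offset}. Decrease this $b$ until $\tau_k(b)=c(R_k)$ for some $k$. None of the numbers $\tau_1(b),\dots,\tau_n(b)$ grows in the process, and they are unchanged when $b$ is multiplied by an integer power of $\gamma$. Hence one of the $n$ choices $b=c(R_k)$ satisfies~\eqref{eq:offset}. Each can be tested with $O(n\log(2c(E)))$ operations.
\end{proof}

\section{Discussion}

The family $\mathcal T$ does not depend on $\alpha$, so one computation of trees serves all discount factors. The proof also covers the edge-dependent factors $\alpha_e\in[\alpha_{\min},\alpha_{\max}]$ discussed in~\cite{GHK}. Latencies are monotone in every $\alpha_e$. Thus Proposition~\ref{prop:lower} holds with $\alpha_{\min}$, and Lemma~\ref{lem:latency} holds when the algorithm is run with $\alpha_{\max}$. This gives the factor $2\e^{1+W(\alpha_{\max}/\e)}/(1+\alpha_{\min})$, which agrees with the one stated there.

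Our argument does not produce, for each $k$, a tree of cost at most $L_k$ with $k$ vertices besides $s$. The question of computing such trees, raised in~\cite{GHK}, is not settled here. For the sum of latencies, the area bound of Lemma~\ref{lem:area} is enough.

\appendix

\section{Deferred Proof of Section~\ref{sec:prelim}}\label{app:lower}

\lowerbound*

\begin{proof}
Let $\pi$ be a $k$-path, so that $c_1(\pi)\ge L_k$. Taking two copies of each distinct edge of $\pi$ and following an Euler tour gives a $k$-path of undiscounted cost $2c_0(\pi)$. Hence $c_0(\pi)\ge L_k/2$. Since $c_\alpha(\pi)$ is affine in $\alpha$,
\[
c_\alpha(\pi)=\alpha\,c_1(\pi)+(1-\alpha)\,c_0(\pi)\ge\frac{1+\alpha}{2}\,L_k.
\]
Apply this to the shortest prefix of an optimal solution that is a $k$-path, and sum over $k$.
\end{proof}

\section{Deferred Proof of Section~\ref{sec:one}}\label{app:latency}

\latency*

\begin{proof}
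Let $u_j$ be the number of vertices outside $S_0\cup\dots\cup S_j$. Then $u_j\le x(S_j)$, and in particular $u_l=0$. We bound the total time that unvisited vertices spend waiting during the $j$-th tour. Discounts from earlier tours can only reduce this time.

The tour has $\alpha$-cost $(1+\alpha)c(S_j)$, so each of the $u_j$ vertices that remain unvisited waits at most this long. For each of the $u_{j-1}-u_j$ new vertices, the undiscounted arrival times in the two directions, measured from the start of the tour, add up to at most $2c(S_j)$. In the chosen direction, these vertices therefore wait at most $c(S_j)$ on average. The total waiting time during the tour is at most
\[
\bigl((1+\alpha)u_j+u_{j-1}-u_j\bigr)c(S_j)
=(u_{j-1}+\alpha u_j)\,c(S_j)
\le\bigl(x(S_{j-1})+\alpha\,x(S_j)\bigr)c(S_j).
\]
Summing over $j$ gives $C_\alpha(\pi_{\alg})\le\ell(P)$.
\end{proof}

\end{document}
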